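\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{center}
{\Large\bf Negative Casimir Energy Density in Conical Wedges,\\[1mm] Conical Cavities and General Convex Regions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
The Casimir energy density of a conformally coupled massless scalar field with Dirichlet walls is proved to be strictly negative at every point of every convex region of $R^3$, except the half-space and $R^3$ itself. This includes the conical wedges and the convex conical cavities of all opening angles below $\pi$. For circular cones the density is also given explicitly. The proof expresses the density through a double surface integral with a non-negative integrand.

\vspace{1cm}
{\bf I. Introduction}

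Exact Casimir energy densities are usually obtained by images or by separation of variables. Both methods require special shapes, and both give sums of terms of opposite signs. For the conformally coupled scalar field the cancellations are particularly strong, since a single plane wall produces no energy density at all. Even the sign of the result is then hard to find.

The density is known in closed form between two parallel or inclined planes \cite{DK,DC}, and as a Bessel series in the ball and in the cylinder \cite{BALL,CYL}. For general walls there are expansions valid close to the surface \cite{DC,MC} and numerical worldline methods \cite{SHG}. Ahmedov and Duru \cite{AD} used the images of the tetrahedral group to treat a conical wedge and a conical cavity, made by identifying two planes. Their construction works for one opening angle, $2\arcsin\frac13$, and they left arbitrary angles open. To our knowledge the sign of the conformal density throughout a region of general shape, or throughout a circular cone, has not been established.

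In this work we remove the restriction on the angle and also the restriction on the cross section. Let $\rho_\xi$ be the renormalized vacuum energy density of the massless Dirichlet field with curvature coupling $\xi$, and let $\rho=\rho_{1/6}$ be the conformal one. Our main result is the following.

{\it Let $D\subset R^3$ be an open convex region which is neither a half-space nor $R^3$. Then}
\begin{equation}\label{main}
\rho(\vec x)<0\qquad\mbox{\it for every }\vec x\in D .
\end{equation}
{\it Moreover, $\rho_\xi$ is negative throughout $D$ if and only if $\xi\le\frac16$.}

The region may be unbounded, and it may have curved walls, edges and vertices. No symmetry is assumed.

In the next section we define the density and calculate it for a circular conical wedge of arbitrary opening angle.

In section III we pass to a potential problem in six dimensions and prove a triangle inequality for a length built from its Poisson kernel.

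Section IV contains the surface integral for the density and the proof of (\ref{main}).

Section V treats the conical cavities. There we also compare with the geometry of \cite{AD}, whose total energy turns out to be negative rather than positive.

The last section relates the result to the known cases. Two properties of the Poisson kernel are derived in the appendices.

{\bf II. Green Function and Energy Density in a Conical Wedge}

Let $k_D(t,\vec x,\vec y)$ be the Dirichlet kernel of $e^{t\Delta}$ in $D$, let $k_0$ be the free kernel, and put $u=k_0-k_D\ge0$. With $\hbar=c=1$ and Euclidean time $\tau$, the Green function is the free one minus
\begin{equation}
\Phi(\tau-\tau',\vec x,\vec y)=\int_0^\infty\frac{dt}{\sqrt{4\pi t}}\;e^{-(\tau-\tau')^2/4t}\,u(t,\vec x,\vec y).
\end{equation}
We need the two coincidence limits
\begin{equation}\label{AB}
A=\partial_\tau\partial_{\tau'}\Phi=\int_0^\infty\frac{dt}{\sqrt{4\pi t}}\,\frac{u}{2t},\qquad
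B=\nabla_x\!\cdot\!\nabla_y\Phi=\int_0^\infty\frac{dt}{\sqrt{4\pi t}}\,\nabla_x\!\cdot\!\nabla_y u .
\end{equation}
The point splitting formula (see for example \cite{BALL}) reads
\begin{equation}\label{split}
\rho_\xi(\vec x)=A-\Big(\frac14-\xi\Big)\Delta\big[\Phi(0,\vec x,\vec x)\big].
\end{equation}
Since $\Phi$ is harmonic in $(\tau,\vec x)$, the Laplacian here equals $2(A+B)$. Thus
\begin{equation}\label{rho}
\rho=\frac{5A-B}{6},\qquad \rho_\xi=\rho-2\Big(\frac16-\xi\Big)(A+B).
\end{equation}
In a half-space, at a distance $d$ from the wall, $B=5A=5/(32\pi^2d^4)$, so that
\begin{equation}\label{half}
\rho_\xi=\frac{6\xi-1}{16\pi^2d^4}.
\end{equation}

Consider now the circular cone $\theta<\beta$ in spherical coordinates $(r,\theta,\phi)$. We use the conical functions
\begin{equation}
f_m(\theta)=P^{-|m|}_{-1/2+i\lambda}(\cos\theta),\qquad R_m=\frac{f_m(\pi-\beta)}{f_m(\beta)},
\end{equation}
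which were employed in \cite{CONE} for the force between a cone and a plate. The flat metric is $r^2$ times that of $H^2\times S^2$, where $H^2$ is the hyperbolic half-plane of $(\tau,r)$. This product has zero scalar curvature. The Mehler--Fock expansion on $H^2$ therefore gives the Green function as
\begin{equation}
\frac1{2\pi rr'}\int_0^\infty d\lambda\,\lambda\tanh\pi\lambda\;
P_{-1/2+i\lambda}\Big(1+\frac{(\tau-\tau')^2+(r-r')^2}{2rr'}\Big)\,g_\lambda ,
\end{equation}
where $g_\lambda$ is the Dirichlet Green function of $-\Delta_{S^2}+\lambda^2+\frac14$ in the cap $\theta<\beta$:
\begin{equation}
g_\lambda=\sum_{m\in Z}\frac{e^{im(\phi-\phi')}}{4\pi}\,\big|\Gamma(|m|+\tfrac12+i\lambda)\big|^2
f_m(\theta_<)\big[f_m(\pi-\theta_>)-R_mf_m(\theta_>)\big].
\end{equation}
The terms with $R_m$ make up $-\Phi$. At coincidence $\partial_\tau\partial_{\tau'}$ produces the factor $(\lambda^2+\frac14)/2r^2$. Also $\Delta(r^{-2}F(\theta))=r^{-4}(2+\Delta_{S^2})F$. From (\ref{split}) we obtain
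\begin{equation}\label{cone}
\rho_{con}=\frac1{96\pi^2r^4}\sum_{m\in Z}\int_0^\infty\! d\lambda\,\lambda\tanh\pi\lambda\,
\big|\Gamma(|m|+\tfrac12+i\lambda)\big|^2R_m\Big(6\lambda^2-\frac12-\Delta_{S^2}\Big)f_m^2 .
\end{equation}
On the axis only $m=0,\pm1$ contribute:
\begin{equation}\label{axis}
\rho_{con}\big|_{\theta=0}=\frac1{96\pi r^4}\int_0^\infty d\lambda\,\frac{\lambda\sinh\pi\lambda}{\cosh^2\pi\lambda}
\Big[(4\lambda^2-1)R_0-\Big(2\lambda^2+\frac12\Big)R_1\Big].
\end{equation}
For $\beta=\frac\pi2$ we have $R_m=1$. The integral is then $\frac1\pi\int_0^\infty(6\lambda^2-\frac32)\,d\lambda/\cosh\pi\lambda=0$, in agreement with (\ref{half}).

The sign cannot be read off from (\ref{cone}), or even from (\ref{axis}). In the next two sections we determine it without using modes.

{\bf III. Poisson Kernel and a Triangle Inequality in a Convex Region}

Points of $R^6$ are written without arrows. For a convex region $\Omega\subset R^6$ put $U=k_0-k_\Omega$ and
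\begin{equation}\label{S}
h=\int_0^\infty U\,dt,\qquad H=\int_0^\infty t\,U\,dt,\qquad
S_\Omega(x)=\big[\nabla_x\!\cdot\!\nabla_yH-4h\big]_{y=x}.
\end{equation}
If $\Omega=D\times R^3$, then $U$ is $u$ times the free kernel of the three added directions. These directions contribute $3/2t$ to $\nabla_x\cdot\nabla_y$. Hence, by (\ref{AB}),
\[
S_\Omega=\int_0^\infty\frac{dt}{(4\pi t)^{3/2}}\Big(t\,\nabla_x\!\cdot\!\nabla_yu-\frac52u\Big)=\frac{B-5A}{4\pi},
\]
that is,
\begin{equation}\label{lift}
\rho(\vec x)=-\frac{2\pi}3\,S_{D\times R^3}(x),\qquad x=(\vec x,0).
\end{equation}

These quantities are continuous along increasing sequences of regions. Indeed, if $\Omega_j$ increases to $\Omega$, then $U_j$ decreases to $U$. For $x,y$ in a compact subset and large $j$, the maximum principle gives $0\le U_j\le Ct^{-3}e^{-c/t}$. Interior estimates for the equation $2\partial_tU_j=(\Delta_x+\Delta_y)U_j$ give convergence of the space derivatives, with bounds of the same form. So $S_{\Omega_j}\to S_\Omega$ by dominated convergence. The same argument in $R^3$, with $t^{-3/2}$ in place of $t^{-3}$, applies to $A$ and $B$.

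Every convex region is an increasing union of smooth bounded convex ones. Until formula (\ref{final}) we therefore take $\Omega\subset R^6$ to be smooth, bounded and convex.

Let $G=\int k_\Omega\,dt$ be its Green function, and let $G_2=\int t\,k_\Omega\,dt$ be the kernel of the square of the operator $G$. Both are symmetric, and off the diagonal they are smooth up to the boundary. For $z\in\partial\Omega$, with inner normal $\nu_z$, define
\begin{equation}\label{PW}
P(x,z)=\partial_{\nu_z}G(x,z),\qquad
W(x,z)=8\,\partial_{\nu_z}G_2(x,z)=8\int_\Omega G(x,y)P(y,z)\,dy .
\end{equation}
Thus $P$ is the Poisson kernel, $\Delta P=0$ and $\Delta W=-8P$. Both functions vanish on $\partial\Omega\setminus\{z\}$. We introduce the length
\begin{equation}
\ell(x,z)=\sqrt{W(x,z)/P(x,z)} .
\end{equation}
In a half-space it equals $|x-z|$. In general $\ell^2/8$ is the mean lifetime of the Brownian motion with generator $\Delta$ conditioned to exit at $z$ \cite{CM}.

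For distinct boundary points put $b(z,z')=\partial_{\nu_z}\partial_{\nu_{z'}}G$, which is positive by the Hopf lemma. It follows that $\ell^2(\cdot,z)$ is smooth on $\bar\Omega\setminus\{z\}$, and that its boundary values are symmetric:
\begin{equation}\label{sym}
\ell^2(z',z)=\frac{8\,\partial_{\nu_z}\partial_{\nu_{z'}}G_2}{b(z,z')}=\ell^2(z,z').
\end{equation}

Fix $z$. In this section and the next, $r=|x-z|$ and $\cE=(x-z)\cdot\nabla_x$. We shall use three facts.

$\bullet$ The function $P^{-1/5}$ is convex in $x$ (Appendix A). With $V=\nabla\ln P$, this means that for every vector $e$
\begin{equation}\label{conc}
e_ie_j\,\partial_i\partial_j\ln P\le\frac15(V\cdot e)^2 .
\end{equation}

$\bullet$ Uniformly as $r\to0$ (Appendix B),
\begin{equation}\label{pole}
\begin{gathered}
P=O(r^{-5}),\qquad(\cE+5)P=o(r^{-5}),\qquad W,\ \cE W=O(r^{-3}),\\
\ell^2=O(r^2),\qquad\nabla\ell^2=O(r).
\end{gathered}
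\end{equation}
Along the normal at $z$ we have $r^5P\to2/\pi^3$.

$\bullet$ The Phragm\'en--Lindel\"of principle holds in the following form (Appendix B). If $v$ is subharmonic in $\Omega$, continuous on $\bar\Omega\setminus\{z\}$, non-positive on $\partial\Omega\setminus\{z\}$, and $v=o(r^{-5})$, then $v\le0$.

We now estimate the gradient of $\ell$ by the method of auxiliary functions \cite{SPERB}. Put
\begin{equation}
f=\ell^2,\qquad \Psi=|\nabla f|^2-4f,\qquad \cL=\Delta+2V\cdot\nabla .
\end{equation}
For any function $\psi$ we have $\Delta(P\psi)=P\cL\psi$. In particular $\cL f=-8$, so that $2V\cdot\nabla f=-(8+\Delta f)$. Differentiating $\cL f=-8$ gives
\begin{equation}
\cL|\nabla f|^2=2\,(\partial_i\partial_jf)(\partial_i\partial_jf)-4\,\partial_if\,\partial_jf\,\partial_i\partial_j\ln P .
\end{equation}
In six dimensions the first term is at least $\frac13(\Delta f)^2$. Using (\ref{conc}) for the second one, we find
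\begin{equation}
\cL\Psi\ \ge\ \frac13(\Delta f)^2-\frac15(8+\Delta f)^2+32\ =\ \frac2{15}(\Delta f-12)^2\ \ge\ 0 .
\end{equation}
Therefore $P\Psi$ is subharmonic. It vanishes on $\partial\Omega\setminus\{z\}$, and it is $O(r^{-3})$ by (\ref{pole}). The Phragm\'en--Lindel\"of principle gives $\Psi\le0$, which is the same as
\begin{equation}
|\nabla_x\ell(x,z)|\le1 .
\end{equation}
Apply this with the pole at $z'$ and integrate along straight segments, which stay in $\bar\Omega$ by convexity. For $x\in\Omega$ and distinct $z,z'\in\partial\Omega$ we arrive at
\begin{equation}\label{tri}
\ell(x,z')\le|x-z|+\ell(z,z'),\qquad \ell(z,z')\le|z-z'| .
\end{equation}

{\bf IV. Energy Density in a Convex Region}

In $R^6$ the free counterparts of $G$ and $G_2$ are $1/(4\pi^3|x-y|^4)$ and $1/(16\pi^3|x-y|^2)$. They are the boundary values of $h$ and $H$. Since $\Delta_xh=0$ and $\Delta_xH=-h$,
\begin{equation}
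h=\int_{\partial\Omega}\frac{P(x,z)\,dS_z}{4\pi^3|y-z|^4},\qquad
H=\int_{\partial\Omega}\Big[\frac{W(x,z)}{32\pi^3|y-z|^4}+\frac{P(x,z)}{16\pi^3|y-z|^2}\Big]dS_z .
\end{equation}
Substitution in (\ref{S}) gives
\begin{equation}\label{S1}
S_\Omega(x)=-\frac1{8\pi^3}\int_{\partial\Omega}\frac{\cE W+r^2(\cE+8)P}{r^6}\,dS_z .
\end{equation}
For fixed $z$ we introduce three functions of $x$, all of which vanish for a half-space:
\begin{equation}
q=-(\cE+5)P,\qquad q_1=2(r^2P-W),\qquad q_2=-(\cE+3)W-q_1 .
\end{equation}
In terms of them (\ref{S1}) becomes
\begin{equation}\label{S2}
S_\Omega(x)=\frac1{16\pi^3}\int_{\partial\Omega}\frac{2r^2q+2q_2-q_1}{r^6}\,dS_z .
\end{equation}
From $\Delta\cE=(\cE+2)\Delta$ and $\Delta(r^2P)=(4\cE+12)P$ we get
\begin{equation}
\Delta q=0,\qquad\Delta q_1=-8q,\qquad\Delta q_2=0 .
\end{equation}
At a boundary point $z'\neq z$ we have $P=W=0$, $\nabla P=b\,\nu_{z'}$ and $\nabla W=\ell^2b\,\nu_{z'}$. With (\ref{sym}), the boundary values are
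\begin{equation}
q=\eta b,\qquad q_1=0,\qquad q_2=\ell^2(z,z')\,\eta b,\qquad\mbox{where}\quad \eta=(z-z')\cdot\nu_{z'} .
\end{equation}
Here $\eta$ is the height of $z$ above the tangent plane at $z'$. By convexity $\eta\ge0$.

All three functions are $o(r^{-5})$ by (\ref{pole}). The Phragm\'en--Lindel\"of principle, applied to $-q$, $-q_2$ and then to $-q_1$, shows that they are non-negative. By the representation theorem for non-negative harmonic functions \cite{AG}, each of $q$ and $q_2$ is the Poisson integral of its boundary values plus a non-negative multiple of $P(x,z)$. This multiple is zero, because $P$ is of exact order $r^{-5}$ along the normal. By the Riesz decomposition, $q_1-8Gq$ is harmonic and lies between $0$ and $q_1$. It therefore vanishes, again by the Phragm\'en--Lindel\"of principle. Using (\ref{PW}) to evaluate $8Gq$, we obtain
\begin{align}
q(x)&=\int_{\partial\Omega}P(x,z')\,\eta b\,dS_{z'},\nonumber\\
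q_2(x)&=\int_{\partial\Omega}P(x,z')\,\ell^2(z,z')\,\eta b\,dS_{z'},\\
q_1(x)&=\int_{\partial\Omega}P(x,z')\,\ell^2(x,z')\,\eta b\,dS_{z'}.\nonumber
\end{align}
We insert these in (\ref{S2}) and let smooth bounded convex regions $\Omega_j$ increase to $D\times R^3$. Formula (\ref{lift}) then gives the exact representation
\begin{equation}\label{final}
\rho(\vec x)=-\frac1{24\pi^2}\lim_{j\to\infty}\int_{\partial\Omega_j}\int_{\partial\Omega_j}
P(x,z')\,\eta\,b(z,z')\,\frac{N}{|x-z|^6}\;dS_z\,dS_{z'},
\end{equation}
where the kernels are those of $\Omega_j$ and
\begin{equation}
N=2|x-z|^2+2\ell^2(z,z')-\ell^2(x,z').
\end{equation}
The triangle inequality (\ref{tri}) implies
\begin{equation}\label{N}
N\ \ge\ \big(|x-z|-\ell(z,z')\big)^2\ \ge\ 0 .
\end{equation}
Every factor in the integrand is non-negative. Hence $\rho\le0$ in every convex region.

To prove that the inequality is strict we bound one part of the integral from below, uniformly in $j$. Let $D$ be neither a half-space nor $R^3$, and let $\Omega=D\times R^3$. Choose $z_*\in\partial\Omega$ at which the supporting half-space $\Pi$ is unique; almost every boundary point has this property. Since $\Omega\ne\Pi$, there is a closed ball $Q$ in the open set $\Pi\setminus\bar\Omega$. Take $L$ so large that $Q$ and $x$ lie within distance $L$ of $z_*$. By sliding $z_*$ and $Q$ together along the three added directions we arrange that $|x-z_*|=10L$.

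Any limit of tangent half-spaces of $\Omega_j$, at points tending to $z_*$, supports $\Omega$ at $z_*$ and so equals $\Pi$. Consequently there are $\delta>0$ and $0<\epsilon<L$ with the following property. For large $j$ and every $z'$ in
\[
\Sigma_j=\{z'\in\partial\Omega_j:\ |z'-z_*|<\epsilon\},
\]
the linear function $\eta(y)=(y-z')\cdot\nu_{z'}$ is at least $\delta$ on $Q$. We keep in (\ref{final}) only the pairs with $z'\in\Sigma_j$ and $|z-z'|\le3L$.

$\bullet$ For these pairs $6L\le|x-z|\le14L$, and $\ell(z,z')\le3L$ by (\ref{tri}). Thus (\ref{N}) gives $N/|x-z|^6\ge9L^2/(14L)^6$.

$\bullet$ The integral of $\eta b$ over $|z-z'|\le3L$ is at least a constant $c_1>0$. To see this, let $v$ be the Poisson integral in $\Omega_j$ of the function equal to $\eta$ for $|z-z'|\le3L$ and to zero elsewhere. The integral in question is $\partial_\nu v(z')$. (One may differentiate under the integral, since $\eta=O(|z-z'|^2)$ and $P(y,z)\le C_j\,{\rm dist}(y,\partial\Omega_j)|y-z|^{-6}$.) Now remove $Q$ from the half-ball $\{\eta>0,\ |y-z'|<3L\}$. Let $\varphi$ be harmonic in what remains, equal to $\delta$ on $\partial Q$ and to zero on the rest of the boundary. The maximum principle gives first $\varphi\le\eta$, and then $\varphi\le v$ in the part of $\Omega_j$ inside the half-ball. Both functions vanish at $z'$, so $\partial_\nu v(z')\ge\partial_\nu\varphi(z')$. The ball $Q$ has a fixed radius, and it stays at distance at least $\delta$ from the flat face and at least $L$ from the curved face. The Harnack inequality and the Hopf lemma therefore give $\partial_\nu\varphi(z')\ge c_1$, independently of $j$ and $z'$.

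$\bullet$ The integral of $P(x,z')$ over $\Sigma_j$ is at least a constant $c_2>0$ for large $j$. It is the probability that Brownian motion from $x$ leaves $\Omega_j$ within distance $\epsilon$ of $z_*$. Since $\Omega$ lies in a half-space, the path leaves $\Omega$ in finite time, and its exit points from $\Omega_j$ converge to its exit point from $\Omega$. The latter lies within distance $\epsilon$ of $z_*$ with positive probability, because all boundary points of a convex region are regular. Fatou's lemma gives the bound.

The product of these three bounds is positive and independent of $j$. This proves (\ref{main}).

It remains to treat the other couplings. We have $A>0$ and $B=5A-6\rho>0$, so (\ref{rho}) gives $\rho_\xi\le\rho<0$ for $\xi\le\frac16$. For $\xi>\frac16$, put the origin at a point of $\partial D$ with a unique supporting plane, and take $\vec x\in D$. As $s\to0$ the regions $D/s$ increase to a half-space. The density of $D/s$ at $\vec x$ is $s^4\rho_\xi(s\vec x)$, and it tends to the positive value (\ref{half}). So $\rho_\xi$ is positive somewhere in $D$, and the proof is complete.

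{\bf V. Conical Cavity}

The circular cone with $0<\beta<\frac\pi2$ is convex. Hence (\ref{cone}) is negative at every point, for each of these angles. The cone remains convex when it is closed by a plane of any inclination, by a ball, or by a second convex cone. All these cavities have negative density, and every part of them with positive volume contains negative energy.

For the cone closed by the sphere of radius $a$ about the vertex, the density is again explicit. Let $Y_n(\theta,\phi)$ be real orthonormal Dirichlet eigenfunctions of the cap, with eigenvalues $\mu_n^2-\frac14$. At imaginary frequency $\kappa$ the sphere changes the radial Green function by
\[
-\frac{K_{\mu_n}(\kappa a)}{I_{\mu_n}(\kappa a)}\,\frac{I_{\mu_n}(\kappa r)I_{\mu_n}(\kappa r')}{\sqrt{rr'}},
\]
where $r$ is once more the distance from the vertex. From (\ref{split}) and (\ref{main}),
\begin{equation}
\rho_{cav}=\rho_{con}+\frac1\pi\sum_n\int_0^\infty d\kappa\,\frac{K_{\mu_n}(\kappa a)}{I_{\mu_n}(\kappa a)}
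\Big(\kappa^2-\frac{\Delta}{12}\Big)\frac{Y_n^2\,I^2_{\mu_n}(\kappa r)}{r}\ <\ 0
\end{equation}
for all $0<\beta\le\frac\pi2$, $\theta<\beta$ and $0<r<a$.

We now compare with \cite{AD}. The wedge and the cavity of that paper are the octant and the cube $(0,a)^3$, divided by the cyclic permutations of the coordinates. They are cones topologically, but they carry a deficit angle $\frac{4\pi}3$ along the axis, and this affects the sign of the density.

Take the wall point $(1,0,1)$ of the wedge. The reflection in the wall $x_2=0$ contributes nothing to $\rho$. By (\ref{rho}), the other images contribute $\frac16\partial_{x_2}\partial_{y_2}$ of their part of the Green function. In units of $1/24\pi^2$, the remaining images of the octant give $-\frac14-\frac14+\frac1{16}$. Each of the two non-trivial cyclic permutations gives $32(2^{-3}-6^{-3})$. The density at this point is therefore
\begin{equation}
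\frac1{24\pi^2}\Big(\frac{208}{27}-\frac7{16}\Big)>0 .
\end{equation}
By (\ref{main}), no convex cone in $R^3$ behaves in this way.

For the cavity, the positive total energy $0.085/a$ was reported in \cite{AD}. The mode sum used there omits the functions $\prod_i\sin(\pi nx_i/a)$, which satisfy all the boundary conditions. The complete spectrum has one mode for each cyclic orbit of triples of positive integers. The orbit of $(n,n,n)$ has one element, and all other orbits have three. So the mode sum is one third of that of the cube plus two thirds of the sum over the diagonal triples. With the zeta-regularized energy $E_{cub}\simeq-0.016/a$ of the cube \cite{AW}, we get
\begin{equation}
E=\frac13E_{cub}+\frac23\cdot\frac{\sqrt3\,\pi}{2a}\,\zeta(-1)=\frac13E_{cub}-\frac{\pi}{12\sqrt3\,a}\simeq-\frac{0.156}{a}.
\end{equation}

{\bf Discussion}

The negative conformal densities known for special Dirichlet walls are instances of (\ref{main}).

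Between parallel plates at distance $a$, the density is $-\pi^2/(1440a^4)$.

In a dihedral wedge of angle $\alpha$, at distance $d$ from the edge, it is $-(\pi^4/\alpha^4-1)/(1440\pi^2d^4)$ \cite{DK,DC}. This is positive as soon as $\alpha>\pi$, so the assumption of convexity cannot be dropped.

At a small distance $d$ from a smooth wall with principal curvatures $\kappa_1,\kappa_2$, the leading term is $-(\kappa_1+\kappa_2)/(720\pi^2d^3)$ \cite{DC}. We have shown that in a convex region this sign persists at all distances. In particular, the Bessel series for the interior of the ball and of the cylinder \cite{BALL,CYL} are negative at every radius.

Our result concerns the local density and its integrals. It does not give the regularized total energy of a cone with a curved wall. Such totals are defined by subtracting divergent surface terms, and they need not have the sign of the density. For the Dirichlet spherical shell, interior and exterior together give $+0.0028/a$ \cite{MILTON}. The proof also uses the dimension, through the coefficients in $N$, and we make no claim for more than three space dimensions or for other boundary conditions.

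\setcounter{equation}{0}
\def\theequation{A.\arabic{equation}}
\vspace{5mm}
{\bf Appendix A}

We derive (\ref{conc}) from the following theorem of Borell \cite{B93}: for a convex domain $\Omega\subset R^n$, the function $\sigma\ln[\sigma^nk_\Omega(\sigma^2,x,y)]$ is concave on $(0,\infty)\times\Omega\times\Omega$. The argument is the usual transport proof of the Pr\'ekopa--Leindler inequality. For related concavity properties of Green potentials see \cite{B85}.

Take $n=6$ and $y=z+\epsilon\sigma\nu_z$, subtract the linear function $\sigma\ln\epsilon$, and let $\epsilon\to0$. We find that $\sigma\ln F$ is concave in $(\sigma,x)$, where
\begin{equation}
F(\sigma,x)=\sigma^7\,\partial_{\nu_z}k_\Omega(\sigma^2,x,z)>0,\qquad P(x,z)=2\int_0^\infty\sigma^{-6}F(\sigma,x)\,d\sigma .
\end{equation}
Let $x=\lambda_0x_0+\lambda_1x_1$ be a convex combination, and put $p_i=P(x_i,z)^{-1/5}$. For $0<s<1$ define $\sigma_i(s)$ by
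\[
2\int_0^{\sigma_i(s)}\sigma^{-6}F(\sigma,x_i)\,d\sigma=s\,P(x_i,z).
\]
Differentiation gives $2F(\sigma_i,x_i)\,\sigma_i'/\sigma_i=(\sigma_i/p_i)^5$. The function $\sigma(s)=\sum\lambda_i\sigma_i$ increases from $0$ to $\infty$, and the weights $w_i=\lambda_i\sigma_i/\sigma$ add up to one. Concavity and the inequality of the arithmetic and geometric means give
\begin{equation}
F(\sigma,x)\ge\prod_iF(\sigma_i,x_i)^{w_i},\qquad
\frac{\sigma'}\sigma=\sum_iw_i\frac{\sigma_i'}{\sigma_i}\ge\prod_i\Big(\frac{\sigma_i'}{\sigma_i}\Big)^{w_i}.
\end{equation}
Multiplying these and using the inequality of the means again,
\begin{equation}
2F(\sigma,x)\frac{\sigma'}{\sigma}\ \ge\ \prod_i\Big(\frac{p_i}{\sigma_i}\Big)^{-5w_i}\ \ge\ \Big(\sum_iw_i\frac{p_i}{\sigma_i}\Big)^{-5}=\frac{\sigma^5}{(\lambda_0p_0+\lambda_1p_1)^5}.
\end{equation}
We divide by $\sigma^5$ and integrate over $s$. The result is $P(x,z)\ge(\lambda_0p_0+\lambda_1p_1)^{-5}$, which is the convexity of $P^{-1/5}$.

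\setcounter{equation}{0}
\def\theequation{B.\arabic{equation}}
\vspace{5mm}
{\bf Appendix B}

Put $z=0$ and $d=x\cdot\nu_z$. The region $\Omega$ lies in the half-space $d>0$ and contains a ball, of some radius $R$, tangent to it at $0$. Comparison of the Green functions gives
\begin{equation}\label{comp}
\frac{2d-r^2/R}{\pi^3r^6}\ \le\ P\ \le\ P_0=\frac{2d}{\pi^3r^6}.
\end{equation}
Since $r^2P_0\ge0$ and $-\Delta(r^2P_0)=8P_0\ge8P$, we also have $0\le W\le r^2P_0$.

Consider $P_\epsilon(x)=\epsilon^5P(\epsilon x,0)$ and $W_\epsilon(x)=\epsilon^3W(\epsilon x,0)$ on the part of $\Omega/\epsilon$ with $\frac14<|x|<4$. They are uniformly bounded, vanish on the wall, and satisfy $\Delta P_\epsilon=0$ and $\Delta W_\epsilon=-8P_\epsilon$. As $\epsilon\to0$ the wall converges smoothly to the plane $d=0$. By the boundary Schauder estimates \cite{GT}, derivatives of every order are bounded uniformly in $\epsilon$ for $\frac12\le|x|\le2$, up to the wall.

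By (\ref{comp}), $P_\epsilon-P_0\to0$, and hence its derivatives tend to zero as well. Two consequences follow. First, $(\cE+5)P_\epsilon\to(\cE+5)P_0=0$. Second, $P_\epsilon$ is at least a fixed positive multiple of the distance to the wall, so $W_\epsilon/P_\epsilon$ and its gradient are uniformly bounded. Scaling back gives (\ref{pole}). The limit of $r^5P$ along the normal follows directly from (\ref{comp}).

Finally, let $v$ satisfy the assumptions of the Phragm\'en--Lindel\"of principle of section III. Extend $v_+=\max(v,0)$ by zero to the half-space $d>0$, where it is subharmonic. Its Kelvin transform $|x|^{-4}v_+(x/|x|^2)$ is subharmonic in the same half-space, vanishes on the boundary plane, and is $o(|x|)$ at infinity. By the classical Phragm\'en--Lindel\"of theorem for a half-space, such a function is non-positive. Hence $v\le0$.

For the potential theory used in this paper we refer to \cite{AG}.

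\end{document}
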